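\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\fg}{\mathfrak g}
\newcommand{\one}{\mathbf 1}
\newcommand{\ee}{\mathbf e}
\newcommand{\xx}{\mathbf x}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Vir}{Vir}

\begin{document}
\title{Siegel modular forms and trigonal curves of bounded genus}
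\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $A_g^S$ be the Satake compactification of the moduli space $A_g$ of
principally polarized abelian $g$-folds, and let $V_{g,n,tot}\subset M_g$
be the locus of curves admitting a map of degree $n$ to $\PP^1$ that is
totally ramified somewhere. A \emph{stable} Siegel modular form is a
sequence $F=(F_g)$ of forms of one weight $k$, compatible under the Siegel
operator. Freitag [Fr] proved that the stable forms of weight $k>0$ have as
a basis the theta series $\Theta_\Lambda$ of the positive definite even
unimodular lattices $\Lambda$ of rank $2k$, so that $4\mid k$ if $F\ne0$.
He also proved that these series span all forms of weight $k$ on $A_g$ when
$g>2k$.

The main theorem of Shepherd-Barron [SB], which extends a theorem of
Codogni and Shepherd-Barron [CSB] about $M_g$, says that if $n\ge3$ and
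$F\neq0$, then $F_g$ is non-zero on $V_{g,n,tot}$ for some $g$. No bound on
$g$ is given, and the introduction to [CSB] points out that this genus is
undetermined. We show that it is polynomial in the weight, uniformly in $F$
and $n$.

\begin{theorem}[= \ref{main}]\label{intro1}
There is an absolute constant $C_0$ such that, whenever $n\ge3$ and
$$g\ge C_0\,k^{7/2}(\log k)^3,$$
no non-zero stable Siegel modular form of weight $k>0$ vanishes on
$V_{g,n,tot}$. In particular, none vanishes on the trigonal locus of genus
$g$.
\end{theorem}

The space of forms in question has dimension at least
$\exp(k^2\log k+O(k^2))$. Counting dimensions gives a bound in the other
direction.

\begin{theorem}[= \ref{lower}]\label{intro2}
Let $\epsilon>0$. If $k$ is a sufficiently large multiple of $4$ and
$g\le(\frac12-\epsilon)k^2$, then some non-zero stable form of weight $k$
vanishes on the trigonal locus of genus $g$.
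\end{theorem}

By Freitag's results, and because the $\Theta_\Lambda$ are linearly
independent on $A_g$ for $g\ge2k$, these theorems have a consequence for
forms that need not be stable.

\begin{corollary}
There is an absolute constant $c>0$ such that every non-zero modular form
on $A_g$ that vanishes on $V_{g,n,tot}$, where $g\ge2$ and $n\ge3$, has
weight at least $c\,g^{2/7}(\log g)^{-6/7}$. For $n=3$ there is such a form
of weight at most $(\sqrt2+o(1))\sqrt g$.
\end{corollary}

We expect the correct exponent in Theorem \ref{intro1} to be $2$, but have
not proved this. The hypothesis $n\ge3$ is necessary, since there are stable
forms that vanish on all hyperelliptic loci; see Codogni [C].

Our proof does not use the results of [SB] or [CSB], for the following
reason. Both papers arrive at an identity $A+B\exp c_1=0$ for the first
order term of a degeneration, and infer $A=B=0$ by rescaling local
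co-ordinates. However, the rescaling only multiplies the degeneration
parameter by a constant, so that $\exp c_1$ is multiplied by the same factor
as $A$; the function $c_1$ is many-valued. We have therefore been unable to
justify that step. For theta series, $B$ is the contribution of the roots of
the lattices, and most of our work is concerned with roots. Thus Theorem
\ref{intro1} also gives an independent proof of the non-existence theorems
of those papers, though not of their statements about infinitesimal
neighbourhoods.

We use many of the Fay--Schiffer variations of [SB] at once, and follow them
to all orders by means of the lattice vertex algebra. Each variation inserts
a vector into the tensor cube of that algebra. We estimate how many
insertions suffice to recognize the root system of a lattice, the glue
between its components, and the inner products orthogonal to the roots. The
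idea of reading the root system from higher genus partition functions is due
to Gaberdiel and Volpato [GV]. The algebra generated by the inserted vectors
is a three-sheeted relative of the partition function subalgebra of Carpi
and Codogni [CC].

\section{Variations and theta series}

Put $d=2k$. The letter $\Lambda$ denotes a positive definite even unimodular
lattice of rank $d$, and the constants implied by $O(\ )$ in estimates are
absolute. For standard facts on vertex, affine and Virasoro algebras we refer
to [FB], [K] and [DMS].

Let $\cV_\Lambda$ be the lattice vertex algebra, with vacuum $\one$,
conformal vector $T$, fields $Y(a,z)=\sum a_{(j)}z^{-j-1}$, Heisenberg modes
$\mu_j$ and lattice vectors $\ee^\mu$. It is unitary and has an invariant
bilinear form with $\la\one,\one\ra=1$. Write $\la a\ra=\la\one,a\ra$, and
denote dual bases by $\{a\}$, $\{a^\vee\}$. The orthogonal projections used
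below are the same for the bilinear and the Hermitian form. We have
\begin{equation}\label{pair}
Y(\ee^\mu,z)Y((\ee^\mu)^\vee,z')=
\bigl(-(z-z')^2\bigr)^{-(\mu,\mu)/2}:\!\exp\int_{z'}^z\mu(y)\,dy\!:\,.
\end{equation}

Let $\fg$ be the Lie algebra of vectors of weight one. The modes $J_j$ of
$J\in\fg$, called currents, act diagonally on tensor powers of
$\cV_\Lambda$; a superscript $(i)$ refers to the $i$th factor alone. Let
$$\cC_\Lambda\subset\cV_\Lambda^{\otimes2},\qquad
\cK_\Lambda\subset\cV_\Lambda^{\otimes3}$$
be the subalgebras annihilated by all diagonal $J_j$ with $j\ge0$. We
identify $\cC_\Lambda$ with $\cC_\Lambda\otimes\one\subset\cK_\Lambda$ and
write $\Pi$ for the orthogonal projection onto it. The same notation will be
used for root lattices.

The local model for our variations is the conic $uv=t$, mapped to the line
by $y=u+v$. Let $U(t)=\exp\sum_{j\ge1}\gamma_jt^jL_{-2j}$ be the Virasoro
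operator that implements the change of co-ordinate at infinity from $u$ to
$y=u+t/u$. Summing over a homogeneous basis of $\cV_\Lambda$, define
$$\Sigma(t)=\sum_{j\ge0}t^j\Sigma_j
=(U(t)\otimes U(t))\sum_at^{\operatorname{wt}a}\,a\otimes a^\vee.$$
The vector $\Sigma_j$ has weight $2j$. If $\varphi$ is a regular function on
the conic, with expansions $\varphi_1(y),\varphi_2(y)$ at its two ends, then
\begin{equation}\label{res}
\Res_y\bigl(\varphi_1(y)J^{(1)}(y)+\varphi_2(y)J^{(2)}(y)\bigr)\Sigma(t)=0
\qquad(J\in\fg).
\end{equation}
Indeed, for $\varphi=u^j=t^jv^{-j}$ this says that $J_j^{(1)}+t^jJ^{(2)}_{-j}$
kills $\sum t^{\operatorname{wt}a}a\otimes a^\vee$, which is the invariance
of the form. Taking $\varphi=y^j$ shows that every coefficient of $\Sigma(t)$
lies in $\cC_\Lambda$. This forces $\gamma_1=1$, so that
$$\Sigma_0=\one,\qquad \Sigma_1=T^{(1)}+T^{(2)}-\sum_JJ\otimes J,$$
where $J$ runs over an orthonormal basis of $\fg$. Write
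$\Sigma^{ij}(t)\in\cK_\Lambda[[t]]$ for $\Sigma(t)$ placed in the factors $i$
and $j$.

Now take three copies of $\PP^1$, distinct points $y_1,\dots,y_g\in\C$, and
for each $a$ a pair of sheets $i_a\ne j_a$. Over a small disc around $y_a$,
replace these two sheets by $uv=t_a$, $y-y_a=u+v$. For small non-zero $t_a$
the result is a smooth, possibly disconnected, triple cover $X_t\to\PP^1$
with $2g$ simple branch points. Let $\mathsf G$ be the dual graph of $X_0$.
Lift a basis of $H_1(\mathsf G,\Z)$ to $B$-cycles $B_p$, take the $A$-cycles
in the span of the vanishing cycles, and let $\omega_p$ and $\tau(t)$ be the
normalized differentials and the period matrix.

The next result is the usual sewing formula. For handles attached to a single
sphere it is [TW, Proposition 6.9].

\begin{proposition}\label{sew}
There is a power series $Z_0=1+O(t)$, depending on $\Lambda$ only through
$d$, such that
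$$\Bigl\la\prod_{a=1}^gY(\Sigma^{i_aj_a}(t_a),y_a)\one\Bigr\ra
=Z_0\,\Theta_\Lambda(\tau(t))\qquad\text{in }\C[[t_1,\dots,t_g]].$$
\end{proposition}

\begin{proof}
Decompose the $a$th factor according to its Heisenberg charge
$(\lambda_a,-\lambda_a)$. The left side becomes $\sum Z_\lambda$, over
$\lambda\in\Lambda^g$. The total charge on each sheet must vanish, so only
cycles $\lambda=\sum B_p\otimes\lambda^p$ in $H_1(\mathsf G,\Z)\otimes\Lambda$
contribute. We show that
\begin{equation}\label{gauss}
Z_\lambda/Z_0=\exp\pi i\sum\tau_{pq}(\lambda^p,\lambda^q).
\end{equation}
Each side is $\prod t_a^{(\lambda_a,\lambda_a)/2}$ times a unit.

Insert the Heisenberg field at a point $y$ of one sheet, and divide by
$Z_\lambda$. This gives a $\Lambda\otimes\C$-valued differential $\eta$ on
the three sheets. Its coefficients in $t$ are rational, with poles only at
the nodes, and its residues are $\pm\lambda_a$. The relations (\ref{res}) for
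$\varphi=u^j,v^j$, $j\ge1$, express the remaining polar terms of each
coefficient through earlier coefficients, and so determine $\eta$. By
Cauchy's theorem $2\pi i\sum\lambda^p\omega_p$ satisfies the same conditions,
so it equals $\eta$.

The component of $\Sigma(t)$ of a given charge is obtained from its lowest
term by the exponential of a quadratic polynomial in the creation operators,
whose quadratic part is independent of the charge. So, by Wick's theorem, the
normalized expectation of $T(y)dy^2$ exceeds its value for $\lambda=0$ by
$\frac12(\eta,\eta)$. Since $2t\partial_t\Sigma=L_0\Sigma$, we get
$$2t_a\partial_{t_a}\log(Z_\lambda/Z_0)=
\tfrac12\Res_{y=y_a}(y-y_a)\sum_{\text{sheets}}(\eta,\eta)/dy.$$
Rauch's formula says that the derivative of $\tau_{pq}$ with respect to a
simple branch point is $2\pi i$ times the residue of $\omega_p\omega_q/dy$ at
the ramification point. Applied at $y_a\pm2\sqrt{t_a}$, it gives the same
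logarithmic derivative for the right side of (\ref{gauss}).

It remains to compare leading coefficients. The vectors
$\ee^\mu\otimes(\ee^\mu)^\vee$ are multiplicative in $\mu$ under the leading
term of the operator product. So we may displace the $B_p$ to cross the
sheets along paths with distinct end points, apply (\ref{pair}) to each path,
and then let the end points come together. A path from $z'$ to $z$ carrying
$\mu$ contributes $(-(z-z')^2)^{-(\mu,\mu)/2}$. Two paths on one sheet
carrying $\mu,\mu'$ contribute the $(\mu,\mu')$th power of the cross-ratio of
their end points. These are also the leading factors of the right side,
obtained by integrating the limiting differentials $d\log((y-z)/(y-z'))$ as
in [F, Chapter III].
\end{proof}

Let $\cS$ be a set of pairwise non-isometric lattices $\Lambda$, and regard
the $\Sigma^{ij}_l$ as elements of the vertex algebra
$\cK=\prod_{\Lambda\in\cS}\cK_\Lambda$. Say that $b\in\cK$ has \emph{cost} at
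most $g$ if it is a $\C$-linear combination of vectors
$$a^1_{(j_1)}\cdots a^g_{(j_g)}\one,$$
where each $a^p$ is one of the $\Sigma^{ij}_l$. The coefficients must not
depend on $\Lambda$. Since $\Sigma_0=\one$, this defines an increasing
filtration by graded subspaces. By the iterate formula, the cost of
$a_{(j)}b$ is at most the sum of the costs of $a$ and $b$. In particular,
translation does not increase cost.

\begin{corollary}\label{vanish}
Suppose that $n\ge3$ and that $\sum_{\cS}c_\Lambda\Theta_\Lambda$ vanishes on
$V_{g,n,tot}$. Then $\sum c_\Lambda\la b_\Lambda\ra=0$ for every $b$ of cost
at most $g$.
\end{corollary}

\begin{proof}
Add $n-3$ trivial sheets to $X_t$. Glue an unramified fibre of the result to
an unramified fibre of a general polynomial map $\PP^1\to\PP^1$ of degree
$n$. This is a connected admissible cover, and can be smoothed without
changing its ramification [HM]. The smoothing has a point of total
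ramification and a ramification divisor of degree $2g+2(n-1)$, so it lies in
$V_{g,n,tot}$. Its limit in $A_g^S$ is the Jacobian of the normalization of
the special fibre, which is the Jacobian of $X_t$. Hence
$\sum c_\Lambda\Theta_\Lambda(\tau(t))=0$. Now apply Proposition \ref{sew} and
take coefficients in the $t_a$ and $y_a$.
\end{proof}

The gonality enters the argument only through this corollary, and in the next
two sections $n$ is an ordinary index.

\section{Virasoro vectors}

Let $R=R_1\oplus\dots\oplus R_N$ be the sublattice of $\Lambda$ spanned by
its roots, where $R_s$ is irreducible, of rank $r_s$ and Coxeter number
$h_s\le4d$. Let $E_0$ be the orthogonal complement of $R$ in
$\Lambda\otimes\R$, and put $r_0=\dim E_0$ and $h_0=0$. Then
$\fg=\bigoplus_{s\ge0}\fg_s$, with $\fg_0=E_0\otimes\C$ and
$\dim\fg_s=r_s(h_s+1)$. For $I\subset\{1,2,3\}$ there is the Sugawara vector
$$S^I_s=\frac1{2(h_s+|I|)}\sum_J\Bigl(\sum_{i\in I}J^{(i)}_{-1}\Bigr)^2\one,$$
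where $J$ runs over an orthonormal basis of $\fg_s$. We have
$T^{(i)}=\sum_sS^i_s$. Following [GKO], put
$$e^{ij}_s=S^i_s+S^j_s-S^{ij}_s,\qquad e_s=e_s^{12},\qquad
f_s=S^{12}_s+S^3_s-S^{123}_s.$$
The $e_s$ and $f_s$ are mutually commuting Virasoro vectors whose sum is the
conformal vector of $\cK_\Lambda$. Their central charges are
$c'=2r_s/(h_s+2)$ and $c''=6r_s/(h_s+3)-c'$. Denote their modes by $L'_n$ and
$L''_n$. Expanding the definitions gives
\begin{equation}\label{sigma1}
\Sigma_1^{ij}=\sum_s(h_s+2)e^{ij}_s,\qquad
(h_s+3)(e_s+f_s)=(h_s+2)\sum_{i<j}e^{ij}_s.
\end{equation}

\begin{lemma}\label{proj}
On vectors of weight $n$, the projection $\Pi$ increases cost by $O(dn)$.
\end{lemma}

\begin{proof}
By (\ref{sigma1}), the operator $H=\sum_s(h_s+2)(f_s)_{(1)}$ on $\cK_\Lambda$
equals $(\Sigma_1^{13}+\Sigma_1^{23})_{(1)}-L_0$, so it increases cost by at
most $1$. On $\cK_\Lambda$ we have
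$(f_s)_{(1)}=(S^{12}_s)_{(1)}+(S^3_s)_{(1)}$, a sum of non-negative
self-adjoint operators. So $\ker H=\cC_\Lambda$, and $0\le H\le(4d+2)n$ in
weight $n$.

Modulo $\Z$, the operator $\sum(h_s+2)(S^3_s)_{(1)}$ has eigenvalue
$(\mu,\mu)+\frac12\sum_{\alpha>0}(\alpha,\mu)^2$ in charge $\mu$, where
$\alpha$ runs over the positive roots. On a level two module of highest
weight $\lambda\in\Lambda$, the operator $\sum(h_s+2)(S^{12}_s)_{(1)}$ has
eigenvalue $\frac12(\lambda,\lambda)+\frac12\sum_{\alpha>0}(\alpha,\lambda)$
modulo $\Z$. So the eigenvalues of $H$ lie in $\frac12\Z$. Hence in weight
$n$ the projection $\Pi$ is a polynomial in $H$ of degree $O(dn)$,
independent of $\Lambda$.
\end{proof}

The next calculation is what allows us to separate the components of $R$.

\begin{lemma}\label{key}
Let $Q$ be an irreducible root lattice of rank $r$ and Coxeter number $h$. In
$\cK_Q$ put $X=e^{13}-e^{23}$ and $Z=e_{(-1)}f$, and let $\Delta=2/(h+2)$.
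\begin{enumerate}
\item $X$ is primary for $e$ and for $f$, of weights $\Delta$ and $2-\Delta$.
\item The component of $(L'_{-1}X)_{(0)}X$ on which $L'_0=2$ is
$\kappa r^{-1}Z$, where $\kappa\ne0$ depends only on $h$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have
$$(h+2)X=T^{(1)}-T^{(2)}-\sum_J(J^{(1)}-J^{(2)})_{-1}J^{(3)},\qquad
X_{(3)}X=\frac{r(2h+3)}{(h+2)^2}\,\one.$$
The $\fg$-invariants of weight two that are odd under the transposition
$(12)$ are spanned by $X$ and $T^{(1)}-T^{(2)}$, and the latter is not in
$\cK_Q$. So $X$ is an eigenvector of $L'_0$. Its eigenvalue is that of
$J^{(1)}-J^{(2)}$, namely $1-h/(h+2)=\Delta$. As $\cK_Q$ has no odd vectors
of smaller weight, $X$ is primary.

Next we show that the subspace of $\cK_Q$ where $L'_0=L''_0=2$ is $\C Z$.
Decompose $\cV_Q^{\otimes2}=\bigoplus C'_\lambda\otimes M_\lambda$ into
irreducible level two modules $M_\lambda$. Then
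$\cK_Q=\bigoplus C'_\lambda\otimes C''_\lambda$, where
$C''_\lambda\subset M_\lambda\otimes\cV_Q$ is the subspace killed by the
$J_n$ with $n\ge0$, and $L''_0$ is the weight on $C''_\lambda$. The module
$M_\lambda\otimes\cV_Q$ is generated under the negative currents by
$M_\lambda^{top}\otimes\cV_Q$. So $C''_\lambda$ projects injectively to
$(M^{top}_\lambda\otimes\cV_Q)^\fg$. If $\lambda\ne0$, a vector of weight two
in this space would require $M_\lambda^{top}$ to be the adjoint
representation and to have weight $1$; but that representation has weight
$h/(h+2)$. So $\lambda=0$. Both $C''_0$ and, by the same argument, $C'_0$
inject into $\cV_Q^\fg$, whose part of weight two is a line. This proves the
claim. Note also that the eigenvalues of $L'_0$ on $\cK_Q$ lie in
$\frac1{h+2}\Z$, because each $\lambda$ lies in $Q$.

The commutator formula
$[L'_j,X_{(n)}]=(L'_{-1}X)_{(j+n+1)}+(j+1)\Delta X_{(j+n)}$ gives
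$$(L'_{-1}X)_{(n+1)}X=(L'_0-2\Delta)X_{(n)}X,\qquad
L'_2X_{(n)}X=(L'_0+\Delta)X_{(n+2)}X,$$
and likewise for $L''$ and $2-\Delta$. Let $\theta Z$ be the component of
$X_{(-1)}X$ on which $L'_0=2$. Applying $L'_2L''_2$, we find
$$\tfrac14\theta c'c''\one=\Delta(2-\Delta)X_{(3)}X.$$
So $r\theta$ is non-zero and depends only on $h$. The component in (2) is
$(2-2\Delta)\theta Z$, and $\Delta\le\frac12$.
\end{proof}

For $a$ in the subalgebra of $\cK_Q$ generated by the $e^{ij}$, define
$\tr_Qa\in\cK$ as follows: its component in $\cK_\Lambda$ is the sum of the
copies $a_s$ of $a$, over all $s$ with $R_s\cong Q$. Different components of
$\fg$ commute, so
\begin{equation}\label{lie}
\Bigl(\sum_sa_s\Bigr)_{(n)}\Bigl(\sum_sb_s\Bigr)=\sum_s(a_s)_{(n)}b_s
\qquad(n\ge0).
\end{equation}
In particular, on a sum over components having one fixed Coxeter number,
applying $L'_n$ or $L''_n$ with $n\ge-1$ to every term increases the cost by
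at most $1$, by (\ref{sigma1}).

\begin{lemma}\label{small}
The vectors $\tr_QZ$, $\tr_Qe$, $\tr_Q\one$ and $e_0^{ij}$ have cost $O(d)$.
\end{lemma}

\begin{proof}
The operator $(\Sigma_1^{ij})_{(1)}$ multiplies $e_s^{ij}$ by $2(h_s+2)$. By
interpolation, $\sum_{h_s=h}e^{ij}_s$ has cost $O(d)$ for each $h$. For $h=0$
this is $e^{ij}_0$.

Let $h$ be the Coxeter number of $Q$, and take sums over $h_s=h$. Apply Lemma
\ref{key}(2) to $\sum X_s$. The projection needed there is a polynomial of
degree $O(h)$ in $L'_0$, so $\sum r_s^{-1}Z_s$ has cost $O(d)$. Now
$Z_{(3)}X=\Delta(2-\Delta)X$. At most three irreducible root lattices have
Coxeter number $h$, and their ranks are distinct. So a second interpolation
gives $\tr_QX$ at cost $O(d)$. Lemma \ref{key}(2) then gives $\tr_QZ$, and
applying $L''_2$ and $L'_2$ gives the rest.
\end{proof}

Let $\Vir\subset\cC_Q$ be the subalgebra generated by $e$. An element of it
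has \emph{length} at most $\ell$ if it is a combination of monomials
$L'_{-n_1}\cdots L'_{-n_j}\one$ with $j\le\ell$ and
$n_1\ge\dots\ge n_j\ge2$.

\begin{lemma}\label{words}
If $a\in\Vir$ has weight at most $w$ and length at most $\ell$, then $\tr_Qa$
has cost $O(w+d(\ell+1))$.
\end{lemma}

\begin{proof}
The eigenvalues of $L'_0$ occurring in $((L'_{-1})^jZ)_{(3)}Z$ are integers
in $[0,j+4]$, and the component with eigenvalue $j+4$ is
$\frac12c''j!\,L'_{-j-2}e$. So $\tr_Q(L'_{-l}e)$ has cost $O(l+d)$ for
$l\ge2$.

Now use induction on the length. Lengths $0$ and $1$ follow from Lemma
\ref{small} and translation. Consider an ordered monomial $L'_{-n}v$, where
$v$ has $\ell\ge1$ factors, all with indices at most $n$. For $l\ge n$,
$$(L'_{-l}e)_{(l+1-n)}=\sum_{i\in\Z}\binom{n+i-2}{l-2}:\!L'_{-n-i}L'_i\!:\,,$$
where the order of the factors is reversed when $i\le1-n$. For $n\le l\le3n$
the binomial coefficients span the products of $\binom{n+i-2}{n-2}$ with all
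polynomials in $i$ of degree at most $2n$. Some such product is $1$ at $i=0$
and vanishes at all other integers in $[1-2n,n-1]$. The corresponding
combination of modes has the form
$$L'_{-n}L'_0+\sum_{j\ge n}\theta_jL'_{-n-j}L'_j.$$
By (\ref{lie}), applying this under $\tr_Q$ increases the cost by $O(n+d)$.
The first term sends $v$ to a non-zero multiple of $L'_{-n}v$. For $j\ge n$
the vector $L'_jv$ has length at most $\ell-1$, since commuting $L'_j$ with a
factor of $v$ gives a non-negative mode. So the other terms have length at
most $\ell$ and the same weight as $L'_{-n}v$, and the induction hypothesis
applies to them.
\end{proof}

For the abelian part, let $J^a$ be an orthonormal basis of $E_0$ and put
$$p^a=\frac{J^{a(1)}-J^{a(2)}}{\sqrt2},\qquad
\beta_{ij}=\sum_ap^a_{-i}p^a_{-j}\qquad(i,j\ge1).$$
Polynomials in the $\beta_{ij}$, applied to $\one$, lie in $\cC_\Lambda$. By
the length of such a vector we mean its degree in the $\beta_{ij}$.

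\begin{proposition}\label{sym}
Suppose that the root lattice of every $\Lambda\in\cS$ is isometric to a fixed
$R=\bigoplus_1^NR_s$. Let $a_0$ be a polynomial in the $\beta_{ij}$ and let
$a_s\in\Vir\subset\cC_{R_s}$ for $s\ge1$, with total weight at most $w$ and
total length at most $\ell$. Put
$$\Sym(a)=\sum_\sigma a_0\otimes(a_1)_{\sigma(1)}\otimes\dots\otimes
(a_N)_{\sigma(N)},$$
where $\sigma$ runs over the bijections from the components of $R$ to those
of the root lattice of $\Lambda$ that preserve isometry classes. If $b$ has
cost at most $g$, then $\la\Sym(a),b\ra\one$, formed separately for each
$\Lambda$, has cost at most $g+O(w+d\ell+d^2)$.
\end{proposition}

\begin{proof}
We treat $a_0$ by a quantitative form of the generation in weight two studied
in [AM] and [NS]. Put $q^a=(J^{a(1)}+J^{a(2)}-2J^{a(3)})/\sqrt6$. Then
$X_0=e_0^{13}-e_0^{23}=\frac{\sqrt3}2\sum p^a_{-1}q^a_{-1}\one$. The vector
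$((L'_{-1})^{j-1}X_0)_{(1)}X_0$ is a non-zero multiple of $\beta_{j1}$ plus a
term involving only the $q^a$, which $L'_0$ kills. The translates of the
$\beta_{j1}$ span all the $\beta_{ij}$, so $\beta_{ij}$ has cost $O(i+j+d)$.
By Wick's theorem, $(\beta_{ij})_{(-1)}$ sends a polynomial $v$ of length
$\ell'$ to $\beta_{ij}v$ plus a polynomial of length at most $\ell'$. By
induction $a_0$ has cost $O(w+d\ell)$.

Write $[a_1,\dots,a_j]$ for the analogous sum over injections $\sigma$. Then
$$(\tr_{R_1}a_1)_{(-1)}[a_2,\dots,a_j]=[a_1,\dots,a_j]+
\sum_{i\ge2,\ R_i\cong R_1}[a_2,\dots,(a_1)_{(-1)}a_i,\dots,a_j].$$
Weight and length are subadditive under the $(-1)$st product. So Lemma
\ref{words} and induction on $j$ show that $\Sym(a)$ has cost
$O(w+d\ell+d^2)$. The same holds for each $L_1^j\Sym(a)$, because $L_1$ acts
by the Leibniz rule and does not increase length. Finally, for $a'$ and $b$
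of weight $n$,
$$\la a',b\ra\one=(-1)^n\sum_j\frac1{j!}(L_1^ja')_{(2n-j-1)}b.\qedhere$$
\end{proof}

\section{Glue vectors}

Let $Q$ be an irreducible root lattice of rank $r$, with Coxeter number $h$
and Lie algebra $\fg$. Put $D=Q^*/Q$, and let $\Gamma$ be the quotient of the
orthogonal group of $Q$ by its Weyl group. Then $\Gamma$ acts on $D$,
$\cV_Q^\fg$ and $\cC_Q$. For a coset $x$, let $\min x$ be its set of shortest
vectors and $\omega(x)$ half their norm.

The function $\omega$ separates the $\Gamma$-orbits in $D$. Indeed, its
non-zero values are $j(r+1-j)/2(r+1)$ for $A_r$, $1/2$ and $r/8$ for $D_r$,
$2/3$ for $E_6$ and $3/4$ for $E_7$; see [CS, Chapter 4].

For $x\in D$ define $\delta_x=\omega(x)/(h+2)$ and
$$\psi_x(t)=\frac1{|\min x|}\sum_{\mu\in\min x}
\exp\Bigl(\sum_{n\ge1}\frac{t^n}n\mu_{-n}\Bigr)\one,\qquad
v_x(t)=\sum_nt^nv_{x,n}=\Pi(\psi_x(t)\otimes\one).$$
Thus $v_{x,0}=\one$, and $v_x$ is $\Gamma$-equivariant in $x$. Let
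$\mathcal Y$ be the intertwining operator $\cV_x\times\cV_{-x}\to\cV_Q$. Up to
a scalar and a power of $t$, we have
$\psi_x(t)=\sum\mathcal Y(a,t)a^\vee$, summed over dual bases of the top
spaces of $\cV_x$ and $\cV_{-x}$. In particular $\psi_x$ is $\fg$-invariant.

\begin{lemma}\label{ward}
For $n\ge1$ we have
$L'_nv_x(t)=\bigl(t^{n+1}\partial_t+(n-1)\delta_xt^n\bigr)v_x(t)$.
\end{lemma}

\begin{proof}
The Heisenberg expression for the Virasoro modes of $\cV_Q$ gives
$L_n\psi_x=(t^{n+1}\partial_t+(n-1)\omega(x)t^n)\psi_x$. The operator $L'_n$
commutes with $\Pi$, so it remains to subtract the contribution of $S^{12}$.
Since $\Pi J_j=0$ for $j\le0$, only the terms $J_jJ_{n-j}$ with $0<j<n$
contribute. The Casimir operator acts on the top of $\cV_x$ by
$2(h+1)\omega(x)$. So the description of $\psi_x$ by $\mathcal Y$ gives
$\sum_JJ_jJ_{n-j}\psi_x=2(h+1)\omega(x)t^n\psi_x$. The contribution of
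$S^{12}$ is therefore $(n-1)\frac{h+1}{h+2}\omega(x)t^nv_x$.
\end{proof}

The numbers $\delta_x$ recognize the orbit of a single $x$. To recognize the
orbit of a tuple we need more. Put $\nu=3$ for $A_r$ with $r\ge2$, $\nu=r$
for $D_r$ with $r\ge4$, and $\nu=5$ for $E_6$. In the other cases $\Gamma$ is
trivial, and we put $\nu=0$. Note that $\nu,|D|\le r+1$.

\begin{lemma}\label{odd}
Suppose that $\Gamma\ne1$. Let $U$ be the sum of the non-trivial irreducible
$\Gamma$-submodules of $\cC_Q$ in weight $\nu$, and let $u_x$ be the
component of $v_{x,\nu}$ in $U$.
\begin{enumerate}
\item $U$ consists of primary vectors. It is the sign representation of
$\Gamma=\Z/2$, except for $D_4$, where it is the irreducible
$2$-dimensional representation of $\Gamma=\mathfrak S_3$.
\item If $x$ is not fixed by $\Gamma$, then $u_x\neq0$.
\item For $D_4$, the trilinear form $\la u,u'_{(3)}u''\ra$ on $U$ is
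non-zero.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U'$ be the corresponding subspace of $\cV_Q^\fg$. By Weyl's character
and denominator formulae, $\cV_Q^\fg$ has graded dimension
$\prod_i\prod_{n\ge d_i}(1-q^n)^{-1}$, where the $d_i$ are the degrees of the
Weyl group. So for $A_r$, $E_6$ and $D_4$ it agrees with its Virasoro
subalgebra below weight $\nu$, and exceeds it in weight $\nu$ by $1$, $1$ and
$2$ dimensions respectively. For $D_r$ with $r\ge5$, realize $\cV_Q$ as the
even part of the algebra of $2r$ free fermions $\chi_a$. By [W], the first
$SO(2r)$-invariant that is not $O(2r)$-invariant is $\chi_1\cdots\chi_{2r}$,
of weight $r$. So in every case $\Gamma$ acts trivially below weight $\nu$,
and $\dim U'$ is at most the dimension claimed for $U$.

Up to a non-zero factor, the part of the $t^\nu$ coefficient of $\psi_x$ that
involves only the modes $\mu_{-1}$ is the polynomial
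$\sum_{\mu\in\min x}\mu^\nu$. If $x$ is not fixed, this polynomial is not
$\Gamma$-invariant, as we now check in standard co-ordinates $\xi_a$.
\begin{itemize}
\item For the $j$th class of $A_r$ it is
$\bigl(\binom{r-2}{j-1}-\binom{r-2}{j-2}\bigr)\sum\xi_a^3$. This is odd, and
is non-zero unless $2j=r+1$.
\item For the two spinor classes of $D_r$, the coefficients of
$\xi_1\cdots\xi_r$ are non-zero and opposite.
\item For $E_6$ it is the basic invariant of degree $5$.
\end{itemize}
So $U'$ is the representation described in (1), and $\psi_x$ has a non-zero
component in it.

Let $\rho:\cC_Q\to\cV_Q^\fg$ be given by pairing the second factor with
$\one$. It is injective, because $\cV_Q\otimes\one$ generates
$\cV_Q^{\otimes2}$ under the negative diagonal currents. Its image contains
the coefficients of $\psi_x$. Indeed, the invariant tensors
$\sum a\otimes a^\vee$ in the tops of $\cV_{\pm x}\otimes\cV_{\mp x}$ are
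killed by the $J_n$ with $n\ge0$. So their product under
$\mathcal Y\otimes\mathcal Y$ has coefficients in $\cC_Q$, and $\rho$ sends it
to $\psi_x$, up to a scalar and a power of $t$. Hence $\rho:U\to U'$ is an
isomorphism, and so is its adjoint $a\mapsto\Pi(a\otimes\one)$. Moreover
$\Gamma$ acts trivially on $\cC_Q$ below weight $\nu$, so $U$ consists of
primary vectors. This proves (1) and (2).

For $D_4$ the current $\sum_1^8\chi_a^{(1)}\chi_a^{(2)}$ commutes with the
diagonal currents. Normalize it to a Heisenberg field $\alpha$ of level one.
The even polynomials in the $\alpha_{-n}$ lie in $\cC_Q$, and
$e=\frac12\alpha_{-1}^2$. The vector
$$u=\alpha_{-1}^4-2\alpha_{-3}\alpha_{-1}+\tfrac32\alpha_{-2}^2$$
is primary. The weight four part of $\cC_Q$ is $\Vir_4\oplus U$, so $u\in U$.
The three monomials in $u$ form a basis of $\Vir_4\oplus\C u$, and in this
basis the diagonal entries of $u_{(3)}$ are $48$, $-72$ and $-36$. Since
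$u_{(3)}\Vir_4$ is orthogonal to $\Vir_4$, taking the trace gives
$\la u,u_{(3)}u\ra=-60\la u,u\ra\neq0$.
\end{proof}

In what follows $t=(t_1,\dots,t_m)$, and $O(t)$ denotes a power series with
no constant term.

\begin{proposition}\label{glue}
Let $z\in\C^m$ be general and let $\chi$ be a $\Gamma$-invariant function on
$D^m$. There is an $a\in\Vir\otimes\C[[t]]$, of length $O(mr)$ and weight
$O(m^2r)$, such that for all $\xx\in D^m$
$$\Bigl\la a,\prod_{i=1}^mY(v_{x_i}(t_i),z_i)\one\Bigr\ra=
(t_1\cdots t_m)^{\nu+2|D|}\bigl(\chi(\xx)+O(t)\bigr).$$
\end{proposition}

\begin{proof}
Let $z$ vary, and let $\cO$ be the ring of formal power series in $(z,t)$ at
the given point and $t=0$. Put
$\Psi_\xx=\la\prod Y(v_{x_i}(t_i),z_i)\one\ra\in\cO$. For a polynomial
$\xi(y)$ define
\begin{multline*}
\mathcal L_\xi=\sum_i\Bigl[\xi(z_i)\partial_{z_i}+
\bigl(\xi(z_i+t_i)-\xi(z_i)\bigr)\partial_{t_i}\\
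+\delta_{x_i}\Bigl(\xi'(z_i+t_i)+\xi'(z_i)
-2\,\frac{\xi(z_i+t_i)-\xi(z_i)}{t_i}\Bigr)\Bigr].
\end{multline*}
By Lemma \ref{ward} and the commutator formula, for
$a=L'_{-n_1}\cdots L'_{-n_j}\one$ with all $n_i\ge-1$, the pairing in the
statement is $\mathcal L_{y^{n_1+1}}\cdots\mathcal L_{y^{n_j+1}}\Psi_\xx$.

Treat the $\delta_{x_i}$ as indeterminates. Let $\cD_\ell$ be the left
$\cO$-module spanned by products of at most $\ell$ operators
$\mathcal L_{y^j}$ with $0\le j<4m$. By the Leibniz rule,
$\cD_\ell\cD_{\ell'}\subset\cD_{\ell+\ell'}$. The $i$th term of
$\mathcal L_\xi$ depends only on $\xi$ modulo $(y-z_i)^2(y-z_i-t_i)^2$, and
these quartics are pairwise comaximal in $\cO[y]$. Choose $\xi\in\cO[y]$ of
degree less than $4m$, congruent to $1$, $y-z_i$ or $(y-z_i)^3$ modulo the
$i$th quartic and to $0$ modulo the others. This shows that
$$\partial_{z_i},\quad t_i\partial_{t_i},\quad t_i^2\delta_{x_i}\ \in\ \cD_1.$$

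Take $I\subset\{1,\dots,m\}$, polynomials $P_i$ of degree less than $|D|$, and
a derivative $\partial_z^\gamma$ of order at most $4m$. The operator
$$(t_1\cdots t_m)^{\nu+2|D|}\prod_iP_i(\delta_{x_i})\,
\partial_z^\gamma\prod_{i\in I}\frac{\partial_{t_i}^\nu}{\nu!}$$
lies in $\cD_{m(\nu+|D|+4)}$. So the proposition holds for every linear
combination of the functions
\begin{equation}\label{lead}
\xx\longmapsto\prod_iP_i(\delta_{x_i})\cdot
\partial_z^\gamma\Bigl\la\prod_{i\in I}Y(v_{x_i,\nu},z_i)\one\Bigr\ra.
\end{equation}
We must show that these span the invariant functions.

The first factor can be the characteristic function of any product
$\prod O_i$ of orbits, so we may work on one such product. If $\Gamma=1$ we
are done. Otherwise, by Lemma \ref{odd}, the functions on an orbit with more
than one element are the direct sum of the constants and a copy of $U^*$,
evaluated at $u_x$. So the space of invariant functions on $\prod O_i$ is
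$\bigoplus_I((U^{\otimes I})^*)^\Gamma$, over the sets $I$ of indices with
$|O_i|>1$. The function (\ref{lead}) involves only subsets of $I$, and its
$I$-component is $\partial_z^\gamma\Phi_I$, where
$$\Phi_I(z):\ \bigotimes_{i\in I}u_i\longmapsto
\Bigl\la\prod_{i\in I}Y(u_i,z_i)\one\Bigr\ra.$$
By induction on $|I|$, it is enough to show that these derivatives span
$((U^{\otimes I})^*)^\Gamma$.

Partition $I$ into pairs and triples, and let the points in each part come
together. The most singular term of $\Phi_I$ is the product of the
corresponding two-point and three-point forms. By Lemma \ref{odd} and the
first fundamental theorem for $\Z/2$ and $\mathfrak S_3$ [W], these products
span the invariant forms. So the values of $\Phi_I$ span them too. If
$\dim U=1$, one general value suffices.

For $D_4$, each non-zero $u\in U$ generates the irreducible Virasoro module of
central charge $1$ and highest weight $4$. The corresponding Verma module has
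a singular vector $(L'_{-1})^5+\cdots$ at level $5$. The resulting
differential equation [DMS] expresses $\partial_{z_i}^5\Phi_I$ through
derivatives of total order at most $4$. So all derivatives of $\Phi_I$ at $z$,
and hence all its values, lie in the span of the derivatives of order at most
$4m$.
\end{proof}

For $x\in E_0$, define $v_x(t)$ by the same formulae, with $\min x=\{x\}$.
Explicitly, $v_x(t)=\exp(\sum_nt^n\,x\cdot p_{-n}/n\sqrt2)\one$.

\begin{lemma}\label{gram}
Let $z_1,\dots,z_m$ be distinct and let $P(G)$ be a product of $\ell$ factors
$G_{ij}-\theta$, with $\theta$ constant. There are a monomial $t^{\mathbf n}$
of degree $2\ell$ and a polynomial $a_0$ in the $\beta_{ij}$ over $\C[[t]]$,
of length at most $\ell$ and weight at most $2m\ell$, such that
$$\Bigl\la a_0,\prod_{i=1}^mY(v_{x_i}(t_i),z_i)\one\Bigr\ra
=t^{\mathbf n}\bigl(P(G)+O(t)\bigr)$$
for all $x_1,\dots,x_m\in E_0$, where $G$ is their Gram matrix.
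\end{lemma}

\begin{proof}
By Wick's theorem the product equals
$$(1+O(t))\exp\Bigl(\sum_n\pi_n\cdot p_{-n}/n\Bigr)\one,\qquad
\pi_n=\frac1{\sqrt2}\sum_i\bigl((z_i+t_i)^n-z_i^n\bigr)x_i.$$
Pairing with the exponential substitutes $\pi_i\cdot\pi_j$ for $\beta_{ij}$.
The matrix $\bigl(((z_i+t_i)^n-z_i^n)/t_i\bigr)_{1\le n,i\le m}$ is invertible
over $\C[[t]]$, by Vandermonde's determinant. So $t_it_jG_{ij}$ is a
$\C[[t]]$-linear combination of the $\pi_n\cdot\pi_{n'}$ with $n,n'\le m$.
Now multiply together the expressions for the factors
$t_it_j(G_{ij}-\theta)$.
\end{proof}

\section{Stable forms vanishing on $V_{g,n,tot}$}

We need two facts from the geometry of numbers. The first combines a counting
argument of the kind used in [RS] with the Gaussian method of [B].

\begin{lemma}\label{gen}
There are $m,B=O(d\log d)$ such that every $\Lambda$ is generated by $m$
vectors of norm at most $B$.
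\end{lemma}

\begin{proof}
If $x\in\Lambda$ has norm $j$, then the polynomial
$\prod_{-j\le i<j}((x,\cdot)-i)$ vanishes at every vector of norm $j$ except
$x$. These polynomials are linearly independent, so there are at most
$(d+1)^{2j}$ such vectors. Hence $\sum_{x\ne0}e^{-\pi\sigma(x,x)}<\frac12$ for
$\sigma\ge\sigma_0=2\log(d+1)$. By Poisson summation, for every real vector
$u$ and every $\sigma\ge\sigma_0$,
$$\tfrac12\sigma^{d/2}\le\sum_{x\in\Lambda+u}e^{-\pi(x,x)/\sigma}
\le\tfrac32\sigma^{d/2}.$$
Comparing $\sigma_0$ with $2\sigma_0$ shows that the covering radius $\varrho$
satisfies $e^{\pi\varrho^2/2\sigma_0}\le3\cdot2^{d/2}$. So
$4\varrho^2\le B$ for some $B=O(d\log d)$.

The vectors defining the walls of the Voronoi cell generate $\Lambda$ and have
norm at most $B$. Any $d$ independent ones span a sublattice of index at most
$B^{d/2}$. Adjoining one that lies outside the sublattice at least halves the
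index.
\end{proof}

\begin{lemma}\label{isolate}
Let $\cG$ be a finite non-empty set of positive semi-definite real $m\times m$
matrices, of rank at most $d$ and with diagonal entries at most $B$, whose
differences are integral. Then some product of at most $mB(2\sqrt d+1)$
factors $G_{ij}-\theta$ is non-zero at exactly one element of $\cG$.
\end{lemma}

\begin{proof}
Go through the entries $(i,j)$ with $j\le i$ in lexicographic order. If the
entry takes $l_{ij}+1$ values on the matrices that remain, we use $l_{ij}$
factors to discard all values but one.

To choose that value for $j<i$, write each matrix as the Gram matrix of
vectors $x_1,\dots,x_m$, with Gram--Schmidt orthogonalization $x_j^*$. The
earlier entries determine both $|x_j^*|$ and $G_{ij}-(x_i,x_j^*)$. So
$l_{ij}=0$ if $x_j^*=0$. Otherwise the values of $(x_i,x_j^*)$ differ by
integers, and we keep one with $|(x_i,x_j^*)|\ge l_{ij}/2$.

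Bessel's inequality for the final survivor gives
$\sum_{j<i}l_{ij}^2\le4B^2$. At most $d$ of these terms are non-zero, so
$\sum_{j<i}l_{ij}\le2B\sqrt d$. Also $l_{ii}\le B$.
\end{proof}

\begin{theorem}\label{main}
If $n\ge3$ and a non-zero stable form $F$ of weight $k>0$ vanishes on
$V_{g,n,tot}$, then $g=O(k^{7/2}(\log k)^3)$.
\end{theorem}

\begin{proof}
Write $F=\sum c_\Lambda\Theta_\Lambda$, and let $R$ be the root lattice of
some $\Lambda$ with $c_\Lambda\ne0$. The vector $\tr_Q\one$ is $\one$ times
the number of components isometric to $Q$. There are $O(d)$ possible $Q$, each
occurring at most $d$ times. So the characteristic function of the lattices
with root lattice $R$ is a polynomial of degree $O(d^2)$ in these numbers, and
has cost $O(d^3)$ by Lemma \ref{small}. From now on let $\cS$ be the set of
these lattices. Corollary \ref{vanish} gives
\begin{equation}\label{zero}
\sum_{\Lambda\in\cS}c_\Lambda\la b_\Lambda\ra=0
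\quad\text{whenever $b$ has cost at most }g-O(d^3).
\end{equation}

Take $m$ and $B$ as in Lemma \ref{gen}, with $m,B\ge d$. Consider pairs
$(\Lambda,\xx)$ with $\Lambda\in\cS$ and $\xx\in(\Lambda/R)^m$. Two pairs have
the same \emph{type} if some isometry of the ambient real spaces identifies
their root lattices and their cosets $x_i$. For a type $\zeta$ put
$$c(\zeta)=\sum_{\Lambda\in\cS}c_\Lambda\,
\#\{\xx:(\Lambda,\xx)\text{ has type }\zeta\}.$$
If $\xx$ generates $\Lambda/R$, then any lattice carrying the same type
contains a copy of $\Lambda$, and so is isometric to it. Hence some type with
all $\omega(x_i)\le B/2$ has $c(\zeta)\neq0$. Among these choose one,
represented by $(\Lambda^0,\xx^0)$, for which $\sum\omega(x_i)$ is least. Put
$j_i=\omega(x_i^0)$.

A coset $x\in\Lambda/R$ has components $x_0\in E_0$ and $x_s\in R_s^*/R_s$.
Call a type \emph{relevant} if the following three conditions hold:
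\begin{itemize}
\item $c(\zeta)\ne0$;
\item $\omega(x_i)=j_i$ for all $i$;
\item some isometry of root lattices carries the image of $\xx^0$ in
$(R^*/R)^m$ to that of $\xx$.
\end{itemize}
A relevant type is determined by the Gram matrix $G$ of the vectors
$x_{i,0}$. Since the lattices are integral, the third condition determines $G$
modulo integral matrices. So Lemma \ref{isolate} gives a product $P$ of
$\ell=O(mB\sqrt d)$ factors that is non-zero at exactly one relevant type,
say $\zeta^1$.

Fix a general $z\in\C^m$. Let $a_0$ be given by Lemma \ref{gram} for $P$. For
$s\ge1$, let $a_s$ be given by Proposition \ref{glue} for the characteristic
function of the orbit of $(x^0_{1,s},\dots,x^0_{m,s})$. Let $t^{\mathbf n}$ be
the product of the monomials that appear in those two statements, over all
$s\ge0$. Since $\sum r_s\le d$ and $md=O(mB\sqrt d)$, the degree of
$t^{\mathbf n}$ and the total length of the $a_s$ are $O(mB\sqrt d)$. Their
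total weight is $O(m^2B\sqrt d)$.

Now define
$$b_j(t)=t^{4j}\,\Pi\,Y(\Sigma_j^{13},t)\Sigma_j^{13}.$$
The coefficient of $t^l$ has weight $l$, and so has cost $2+O(dl)$ by Lemma
\ref{proj}. Write $\Sigma_j=\sum_{x\in\Lambda/R}\Sigma_{j,x}$ with
$\Sigma_{j,x}\in\cV_x\otimes\cV_{-x}$. Since $\Pi$ factors through projection
onto the vacuum on the third sheet,
$$b_j(t)=\sum_xb_{j,x}(t),\qquad
b_{j,x}(t)=t^{4j}\,\Pi\,Y(\Sigma^{13}_{j,x},t)\Sigma^{13}_{j,-x}.$$
If $\omega(x)>j$ then $\Sigma_{j,x}=0$. If $\omega(x)=j$ then
$\Sigma_{j,x}=\sum_{\mu\in\min x}\ee^\mu\otimes(\ee^\mu)^\vee$, and
(\ref{pair}) gives
\begin{equation}\label{top}
b_{j,x}(t)=|\min x|\bigotimes_{s\ge0}v_{x_s}(t).
\end{equation}

Let $\phi(\Lambda,\xx)$ be the coefficient of $t^{\mathbf n}$ in
$$\Bigl\la\Sym(a),\prod_{i=1}^mY(b_{j_i,x_i}(t_i),z_i)\one\Bigr\ra.$$
This depends only on the type. Indeed, it is computed within the tensor cube
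of the subalgebra $\bigoplus\cV_x$, where $x$ runs over the group generated by
the $x_i$. An isometry between pairs of one type lifts to an isomorphism of
these subalgebras that preserves all the ingredients. So the coefficient of
$t^{\mathbf n}$ in
\begin{equation}\label{final}
\sum_{\Lambda\in\cS}c_\Lambda
\Bigl\la\Sym(a),\prod_{i=1}^mY(b_{j_i}(t_i),z_i)\one\Bigr\ra
\end{equation}
is $\sum_\zeta c(\zeta)\phi(\zeta)$, summed over the types with
$\omega(x_i)\le j_i$ for all $i$.

By minimality, $c(\zeta)=0$ unless all these inequalities are equalities. In
that case (\ref{top}), Proposition \ref{glue} and Lemma \ref{gram} give
$$\phi(\zeta)=P(G)\cdot\prod_i|\min x_i|\cdot\#\{\sigma\},$$
where we count the bijections $\sigma$ induced by isometries of root lattices
that carry the image of $\xx^0$ to that of $\xx$. So only $\zeta^1$
contributes, and the coefficient of $t^{\mathbf n}$ in (\ref{final}) is
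$c(\zeta^1)\phi(\zeta^1)\ne0$.

On the other hand, expand the $a_s$ and the $b_{j_i}$ in powers of $t$. This
writes the same coefficient as a finite sum of values of rational functions of
$z$. Only coefficients of the $b_{j_i}$ whose weights add up to at most
$\deg t^{\mathbf n}$ occur. By Proposition \ref{sym}, every Laurent
coefficient of these rational functions has the form
$\sum c_\Lambda\la b_\Lambda\ra$, where $b$ has cost
$$O\bigl(m+d\cdot mB\sqrt d+m^2B\sqrt d+d^2\bigr)=O\bigl(d^{7/2}(\log d)^3\bigr).$$
They are not all zero, so (\ref{zero}) forces $g=O(d^{7/2}(\log d)^3)$.
\end{proof}

\section{The case of small genus}

\begin{theorem}\label{lower}
Let $\epsilon>0$. If $k$ is a sufficiently large multiple of $4$ and
$g\le(\frac12-\epsilon)k^2$, then some non-zero stable form of weight $k$
vanishes on the trigonal locus of genus $g$.
\end{theorem}

\begin{proof}
Identifying two points in a fibre shows that the Satake closure of the
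trigonal locus of genus $g+1$ contains that of genus $g$. So, after decreasing
$\epsilon$, we may assume that $g=2l-2$ is even and at least $4$. A general
trigonal curve of genus $g$ is then defined in $\PP^1\times\PP^1$ by a form
$f$ of bidegree $(3,l)$. These forms make up a vector space of dimension
$2g+8$.

Poincar\'e residues give a basis of the canonical sections of the curve $f=0$
that is homogeneous of degree $-1$ in $f$. In this basis a modular form of
weight $k$ becomes a regular function of $f$ off the discriminant, homogeneous
of degree $kg$. It remains regular at a general point of the discriminant,
since there the curve is stable and the residues are a basis for the sections
of its dualizing sheaf. So it is a polynomial. Therefore the restrictions of
the forms of weight $k$ to the trigonal locus span a space of dimension at
most
$$\binom{kg+2g+7}{2g+7}\le(3k)^{2g+7}.$$

The number of lattices $\Lambda$ of rank $2k$ is at least their mass. By
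[CS, Chapter 16] this is, in terms of Bernoulli numbers,
$$\frac{|B_k|}{2k}\prod_{j=1}^{k-1}\frac{|B_{2j}|}{4j}
=\exp\bigl(k^2\log k+O(k^2)\bigr).$$
For large $k$ this exceeds $(3k)^{2g+7}$, so the restriction map on stable
forms has a non-zero kernel.
\end{proof}

\end{document}
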